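\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title[Keplerian shear for Chacon transformations: criterion and rates]{Keplerian shear for random Chacon transformations: a criterion and the rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boos and Saussol proved keplerian shear for the $d$-Chacon transformations whose spacers are drawn with a fair coin, when $d\ge7$ is odd. We show that, for every $d\ge3$ and an arbitrary law of the spacers, keplerian shear holds if and only if this law has no atom. The fibers are then mixing of all orders in probability. The criterion fails for $d=2$, and it extends to general bounded spacer patterns.

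For independent spacers and every $d\ge2$, we prove that the shear takes place at polynomial speed, although the mean size of the correlations inside the fibers is exactly of order $1/\log n$. We also find the sharp speed of weak mixing of the classical Chacon map for observables of bounded variation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\mu,T)$ be a probability preserving system and $\mathcal I$ its $\sigma$-algebra of invariant sets. In the terminology of Thomine \cite{Tho}, the system exhibits \emph{keplerian shear} when
\[
\forall f\in L^2(\mu),\qquad f\circ T^n\longrightarrow \mathbb E(f\,|\,\mathcal I)\quad\text{weakly in }L^2(\mu).
\]
For an ergodic system this is strong mixing. A non-ergodic system can have the property even if none of its ergodic components is mixing, provided that different components fail to mix at different times.

Boos and Saussol \cite{BS} used this idea for a family of rank one maps. At each step the tower is cut into $d$ columns, and a fair coin decides whether one or two spacers are added. They obtained keplerian shear for odd $d\geq7$. Their proof, by a local limit theorem, bounds the self correlations of the bases of the towers by $O\big(\sqrt{\log\log n}\,(\log n)^{-1/4}\big)$ outside a small set of fibers \cite[Proposition 7.1]{BS}.

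For a single Chacon map, the weak limits of the powers were classified by Janvresse, Prikhod'ko, de la Rue and Ryzhikov \cite{JPRR}. Park and Park \cite{PP} located the non-mixing times, for this map and for a class of maps with a fixed spacer pattern, by means of the digits of the number of returns. Moll \cite{Moll} bounded the Ces\`aro mean of the squared correlations of the Chacon map by $O((\log N)^{-1/6})$, for one Lipschitz and one $L^2$ observable.

In this article we determine when the family of \cite{BS} exhibits keplerian shear, and we estimate the speed.
\begin{itemize}
\item For every $d\ge3$, shear holds if and only if the law of the spacers has no atom. Neither independence nor stationarity is needed, and $d=2$ is a true exception.
\item For independent spacers and every $d\ge 2$, the correlations averaged over the fibers are $O(n^{-\gamma})$ for some $\gamma>0$.
\item In the same setting, the averaged \emph{modulus} of the correlations is $O(1/\log n)$, and this order is attained at every large time $n$.
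\end{itemize}
We treat general bounded spacer patterns. We do not determine the best exponent $\gamma$, and we do not consider a varying number of columns or spacers above the last column.

As in \cite{JPRR,PP,BS}, we start from the distribution of return times. We induce on a tower of height about $\sqrt n$, so that at most seven returns contribute to the correlation at time $n$. An upper bound for their characteristic functions then suffices, and no local limit theorem is required. For the polynomial decay we expand the Riesz product of the transformation in a Banach algebra of functions of the spacers, and apply a weighted version of an argument of Kaufman \cite{Kau}.

Section~\ref{s:def} defines the transformations and states the results. Section~\ref{s:ret} describes the induction, and Section~\ref{s:dist} bounds the correlations in terms of return times. Exceptional sets of fibers are handled in Section~\ref{s:exc} and spectral measures in Section~\ref{s:spec}. The theorems are proved in Section~\ref{s:shear}.

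\section{Chacon transformations}\label{s:def}

Fix integers $d\ge2$ and $S\ge1$. A \emph{pattern} is a vector $P=(P(0),\dots,P(d-2))$ with entries in $\{0,\dots,S\}$, and $|P|$ is the sum of its entries. It is \emph{flat} if its entries are all equal, and \emph{primitive} if their differences have greatest common divisor $1$. Let $\Sigma$ be the space of sequences of patterns $\alpha=(\alpha_j)_{j\ge0}$.

\begin{definition}[The transformation $T_\alpha$]
Tower $0$ is $[0,1)$. To obtain tower $j+1$, cut tower $j$ into $d$ columns of equal width, numbered $0,\dots,d-1$, put $\alpha_j(a)$ spacers above column $a$ for each $a\le d-2$, and stack the columns in this order. Spacers are taken consecutively from $[1,\infty)$. The map $T_\alpha$ translates each level onto the next one.
\end{definition}

Tower $j$ has base $A_j=[0,d^{-j})$ and height $h_j$, where $h_0=1$ and $h_{j+1}=dh_j+|\alpha_j|$. The map $T_\alpha$ is ergodic for the normalized Lebesgue measure $\mu_\alpha$ on $[0,\Lambda)$, where
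\[
\Lambda=\Lambda(\alpha)=1+\sum_{j\ge0}|\alpha_j|d^{-j-1}\in[1,1+S].
\]
Given a probability measure $\eta$ on $\Sigma$, we consider $T(\alpha,x)=(\alpha,T_\alpha x)$ on $\Omega=\{(\alpha,x):0\le x<\Lambda(\alpha)\}$, with the measure $\mu=d\mu_\alpha(x)\,d\eta(\alpha)$. Its invariant $\sigma$-algebra is generated by $\alpha$. With
\[
\Cov_n^\alpha(f,g)=\int f\cdot\overline{g\circ T_\alpha^n}\,d\mu_\alpha-\int f\,d\mu_\alpha\int \overline g\,d\mu_\alpha,
\]
keplerian shear means that $\int\Cov^\alpha_n(f,g)\,d\eta\to0$ for all $f,g\in L^2(\mu)$.

The \emph{$d$-Chacon family} uses only the patterns $(0,\dots,0,1)$ and $(0,\dots,0,2)$, and we identify it with $\{1,2\}^\N$. With the uniform Bernoulli measure it is the system of \cite{BS}.

\begin{theorem}[Criterion for keplerian shear]\label{t:crit}
Assume one of the following.
\begin{enumerate}
\item[(H1)] For $\eta$-almost every $\alpha$ there is $b$ such that every block of $b$ consecutive patterns of $\alpha$ contains two different entries.
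\item[(H2)] The measure $\eta$ is invariant and mixing for the shift.
\end{enumerate}
Then the following properties are equivalent.
\begin{enumerate}
\item[(i)] The system $(\Omega,\mu,T)$ exhibits keplerian shear.
\item[(ii)] For all $r\ge2$ and $f_1,\dots,f_r\in L^\infty(\mu)$, as $\min_{i\ne j}|n_i-n_j|\to\infty$,
\[
\int\Big|\int\prod_{i=1}^r f_i\circ T^{n_i}\,d\mu_\alpha-\prod_{i=1}^r\int f_i\,d\mu_\alpha\Big|\,d\eta\longrightarrow0 .
\]
\item[(iii)] The law of $\Lambda$ has no atom, and $T_\alpha$ is weakly mixing for $\eta$-almost every $\alpha$.
\end{enumerate}
\end{theorem}

\begin{corollary}[The $d$-Chacon family]\label{c:chacon}
Let $\eta$ be a probability measure on $\{1,2\}^\N$.
\begin{enumerate}
\item[(a)] For $d\ge3$, keplerian shear holds if and only if $\eta$ has no atom.
\item[(b)] For $d=2$, it holds if $\eta$ has no atom and satisfies \textup{(H2)}. It fails for some non-atomic $\eta$ with almost all fibers weakly mixing.
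\end{enumerate}
\end{corollary}

The rates are obtained under the following hypothesis. It holds for the $d$-Chacon family, for every $d\ge2$ and every non-degenerate coin.
\begin{enumerate}
\item[(B)] The patterns are independent with common law $\rho$, and $|\alpha_0|$ is not almost surely constant. The differences between the entries occurring in the support of $\rho$ have greatest common divisor $1$.
\end{enumerate}
Put $\|f\|_{BV}=\sup|f|+\operatorname{Var}f$. A Borel function $f$ on $\Sigma\times[0,1+S]$ is \emph{regular} if $\sup_\alpha\|f(\alpha,\cdot)\|_{BV}<\infty$ and, for some $\vartheta<1$, one has $\|f(\alpha,\cdot)-f(\alpha',\cdot)\|_{L^1}=O(\vartheta^k)$ whenever $\alpha$ and $\alpha'$ have the same first $k$ patterns. Lipschitz functions are regular, and so is the indicator of the product of a cylinder and an interval.

\begin{theorem}[Polynomial speed of shear]\label{t:ann}
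Assume \textup{(B)}. For regular $f,g$ there is $\gamma>0$ such that
\[
\int\Cov_n^\alpha(f,g)\,d\eta=O(n^{-\gamma}).
\]
For the $d$-Chacon family with $d\ge3$ and $f=g=\one_{A_0}$, this is false for every $\gamma>\frac12\log_d2$.
\end{theorem}

\begin{theorem}[Sharp speed in the fibers]\label{t:que}
Assume \textup{(B)}. There are $c,C,\gamma>0$ and sets $W_n\subset\Sigma$ with $\eta(W_n)\le Cn^{-\gamma}$ such that, for all large $n$, all $\alpha\notin W_n$ and all $f,g$ of bounded variation,
\[
|\Cov_n^\alpha(f,g)|\le \frac{C\|f\|_{BV}\|g\|_{BV}}{\log n}.
\]
Moreover, for all large $n$,
\[
\frac c{\log n}\le\int|\Cov_n^\alpha(\one_{A_0},\one_{A_0})|\,d\eta\le\frac C{\log n}.
\]
\end{theorem}

The same estimates apply to a single transformation, for instance the classical Chacon map ($d=3$ and $\alpha_j=(0,1)$). There they replace the exponent $1/6$ of \cite{Moll} by $1$.

\begin{theorem}[Speed of weak mixing]\label{t:single}
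If all the patterns of $\alpha$ are primitive, then for large $N$
\[
\frac1N\sum_{n=1}^N|\Cov_n^\alpha(f,g)|\le\frac{C\|f\|_{BV}\|g\|_{BV}}{\log N},\qquad
\frac1N\sum_{n=1}^N|\Cov_n^\alpha(f,g)|^2\le\frac{C\|f\|_{BV}^2\|g\|_{2}^2}{\log N}.
\]
For $f=g=\one_{A_0}$ the first average is at least $c/\log N$.
\end{theorem}

\subsection*{Conventions}
We write $e(t)=e^{2\pi it}$, $\|t\|=\operatorname{dist}(t,\Z)$ and $D_h(\theta)=\sum_{0\le i<h}e(i\theta)$, and we identify the circle with $[-\frac12,\frac12)$. The positive constants $c,C$ and the meaning of ``large'' depend only on $d$, $S$ and, under (B), on $\rho$. We usually omit $\alpha$ from the notation.

The proofs do not depend on the position of the levels of tower $j$ on the line. They only use that these are disjoint intervals of length $d^{-j}$, determined by $\alpha_0,\dots,\alpha_{j-1}$. We may therefore \emph{group} the steps $b$ at a time. This replaces $d$ by $d^b$ and leaves $T_\alpha$, $\Lambda$, $S$ and the hypotheses unchanged. The entries of a new pattern are those of the $b$ old ones, with repetitions.

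\section{Returns and induction}\label{s:ret}

Set
\[
\kappa_j=\frac1{\mu_\alpha(A_j)}=\Lambda d^j,\qquad \beta_j=\kappa_j-h_j=\sum_{i\ge1}|\alpha_{j+i-1}|d^{-i}\in[0,S].
\]
In tower $j+1$, column $a$ of tower $j$ begins at height
\begin{equation}\label{e:H}
H_j(a)=ah_j+\sum_{b<a}\alpha_j(b)=a\kappa_j+G_j(a),\qquad G_j(a)=\sum_{b<a}\alpha_j(b)-a\beta_j,\qquad |G_j(a)|\le dS .
\end{equation}
Since the last column carries no spacer, two successive passages of an orbit through tower $j$ are separated by at most $S$ steps.

Let $E_jf$ be the function equal to the mean of $f$ on each level of tower $j$, and to $0$ outside this tower. Then $E_jf\to f$ in $L^p$ for $f\in L^p$, $p=1,2$, and
\begin{equation}\label{e:approx}
\|f-E_jf\|_1\le Cd^{-j}\|f\|_{BV}.
\end{equation}

Fix $K$. For $x\in A_K$, let $x_j$ be the number of the column of tower $K+j$ that contains $x$. Under the normalized measure $\mathbb P$ on $A_K$ these digits are independent and uniform, and we regard $x$ as the $d$-adic integer $\sum x_jd^j$. Let $t_L(x)$ be the time of the $L$-th return of $x$ to $A_K$.

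\begin{lemma}[Return times]\label{l:ret}
For $L\ge1$, almost surely,
\[
t_L(x)=\sum_{j\ge0}\big(H_{K+j}((x+L)_j)-H_{K+j}(x_j)\big)\qquad\text{and}\qquad|t_L-L\kappa_K|\le dS(1+\log_dL).
\]
The sum has finitely many non-zero terms.
\end{lemma}

\begin{proof}
The height of $x$ in tower $K+M$ is $\sum_{j<M}H_{K+j}(x_j)$, which is an increasing function of $\sum_{j<M}x_jd^j$. So the induced map is $x\mapsto x+1$, and the formula follows. The time $t_{d^j}$ is the first return time to a level of tower $K+j$. Like $d^j\kappa_K=\kappa_{K+j}$, it lies in $[h_{K+j},h_{K+j}+S]$. Finally $L$ is a sum of at most $d(1+\log_dL)$ powers of $d$.
\end{proof}

The next lemma is Chacon's argument for weak mixing \cite{Cha}.

\begin{lemma}[Eigenvalues]\label{l:eig}
If $u$ and $u'$ both occur as entries in infinitely many patterns of $\alpha$, then every eigenvalue $\lambda$ of $T_\alpha$ satisfies $\lambda^{u-u'}=1$.
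\end{lemma}

\begin{proof}
Let $\varphi\circ T_\alpha=\lambda\varphi$ with $|\varphi|=1$, and let $v$ be an entry of $\alpha_j$ or of $\alpha_{j+1}$. Tower $j+2$ contains two consecutive copies of tower $j$ separated by $v$ spacers. The lower copy has measure at least $c$, and on it $(E_j\varphi)\circ T_\alpha^{h_j+v}=E_j\varphi$. Hence $|\lambda^{h_j+v}-1|\le C\|\varphi-E_j\varphi\|_1\to0$. The powers $\lambda^v$ take finitely many values, so for large $j$ they agree for all entries $v$ of $\alpha_j$ and $\alpha_{j+1}$. They then agree for all entries of all sufficiently late patterns.
\end{proof}

\section{Distribution of $L$-th returns}\label{s:dist}

\subsection{Characteristic functions}
Let $\phi_L(\theta)=\int e(\theta t_L)\,d\mathbb P$, and write $L=\sum L_jd^j$ in base $d$. A position $j\ge2$ is \emph{active} for $L$ if $L_{j-2}\ne L_{j-1}$. Put
\[
\omega_j(\theta)=\max_{a,b}\|\theta(\alpha_j(a)-\alpha_j(b))\| .
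\]
Since there are finitely many patterns, B\'ezout's identity gives the first of the bounds
\begin{equation}\label{e:omega}
\omega_j(\theta)\ge c|\sin\pi\theta|\ \text{ if $\alpha_j$ is primitive},\qquad
\omega_j(\theta)\ge c|\sin(\pi S!\,\theta)|\ \text{ if $\alpha_j$ is not flat}.
\end{equation}
The second holds because a non-zero difference of entries divides $S!$. We estimate $\phi_L$ with carry matrices, as is customary for the sum of digits function (see \cite{EH}).

\begin{lemma}[Contraction]\label{l:contr}
For all $L\geq1$ and $\theta$,
\[
|\phi_L(\theta)|\le\exp\Big(-c\sum_{j\ \mathrm{active}}\omega_{K+j}(\theta)^2\Big).
\]
\end{lemma}

\begin{proof}
For carries $\epsilon,\epsilon'\in\{0,1\}$ define
\[
\mathsf M_j(\epsilon,\epsilon')=\frac1d\sum e\big(\theta(H_{K+j}(b)-H_{K+j}(a))\big),
\]
where the sum runs over the digits $a,b$ with $a+L_j+\epsilon=b+d\epsilon'$. By Lemma~\ref{l:ret},
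\[
\phi_L(\theta)=\lim_{M\to\infty}(1,0)\,\mathsf M_0\cdots\mathsf M_M\,(1,1)^{\mathsf T}.
\]
For the norm given by the largest absolute row sum, $\|\mathsf M_j\|\le1$. It suffices to show that, for active $j$ and $\omega=\omega_{K+j}(\theta)>0$,
\begin{equation}\label{e:block}
\|\mathsf M_{j-2}\mathsf M_{j-1}\mathsf M_j\|\le1-c\,\omega^2 .
\end{equation}
Indeed, one can then use the active positions in the most favorable class modulo $3$.

Consider the graph on $\Z/d\Z$ with edges $\{a,a+q\}$, $q\in\{L_j,L_j+1\}$. It is connected and invariant under translations. Every finite connected graph has a vertex whose removal leaves it connected, so here the vertex $d-1$ can be removed. Joining two indices that realize $\omega$ by a path, we find $q\in\{L_j,L_j+1\}$ and $a,b\le d-2$ such that
\[
b\equiv a+q\pmod d,\qquad\|\theta(\alpha_{K+j}(b)-\alpha_{K+j}(a))\|\ge\omega/d .
\]

Each row of the product in \eqref{e:block} consists of $d^3$ terms of modulus $d^{-3}$, indexed by $(x_{j-2},x_{j-1},x_j)$. As $j$ is active, $1\le L_{j-2}+dL_{j-1}\le d^2-2$. So, in either row, the choice $x_{j-2}=x_{j-1}=0$ sends the carry $0$ to position $j$, and the choice $x_{j-2}=x_{j-1}=d-1$ sends the carry $1$. Make the choice that sends $q-L_j$. The digits $x_j=a$ and $x_j=a+1$ then become $b$ and $b+1$, with the same outgoing carry. The two corresponding terms belong to the same matrix entry, and by \eqref{e:H} their ratio is $e(\theta(\alpha_{K+j}(b)-\alpha_{K+j}(a)))$. The inequality $|1+e(v)|\le2-8\|v\|^2$ gives \eqref{e:block}.
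\end{proof}

\subsection{Formula for correlations}
Let $Uf=f\circ T_\alpha^{-1}$. For a trigonometric polynomial $F=\sum F_ie(i\theta)$ we write $F(U)=\sum F_iU^i$. Let $\sigma_f$ be the spectral measure of $f-\int f\,d\mu_\alpha$, so that
\[
\widehat\sigma_f(n):=\int e(n\theta)\,d\sigma_f(\theta)=\Cov_n^\alpha(f,f),\qquad \sigma_{F(U)f}=|F|^2\sigma_f .
\]
We abbreviate $\sigma_k=\sigma_{\one_{A_k}}$. For $\psi=\sum\psi_ie(i\theta)$ put $\|\psi\|_*=\sum(1+|i|)|\psi_i|\le C\|\psi\|_{C^2}$.

Let $\varphi=F(U)\one_{A_K}$, with $F=\sum_{0\le i<h_K}F_ie(i\theta)$ and $|F_i|\le1$. In $\langle U^i\varphi,\varphi\rangle$, separate the points that leave tower $K$ within $|i|$ steps from the others. This gives
\begin{equation}\label{e:trunc}
\Big|\langle U^i\varphi,\varphi\rangle-\frac1{\kappa_K}\int e(i\theta)|F(\theta)|^2d\theta\Big|\le|i|d^{-K}.
\end{equation}

From now on we associate with a large integer $n$ the quantities
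\[
m=\lfloor\log_dn\rfloor,\qquad K=\lfloor m/2\rfloor,\qquad m'=m-K,\qquad\cL_n=\{L\in\N:|L-n/\kappa_K|\le3\},
\]
and $\phi_L$ refers to the returns to this $A_K$.

\begin{proposition}\label{p:basic}
Let $\|f\|_{BV}\le1$, and let $\psi,\Gamma$ be smooth functions on the circle such that $|\psi\phi_L|\le\Gamma$ for all $L\in\cL_n$. Then
\[
\Big|\int e(n\theta)\psi\,d\sigma_f\Big|\le7\int\Gamma\,d\sigma_f+Cn^{-1/2}\big(\|\psi\|_*+\|\Gamma\|_*\big).
\]
\end{proposition}

\begin{proof}
Write $\varphi=E_K(f-\int f\,d\mu_\alpha)=F(U)\one_{A_K}$ and $\tau=\kappa_K^{-1}|F|^2d\theta$. The mass of $\tau$ is at most $C$. By \eqref{e:approx} and \eqref{e:trunc},
\begin{equation}\label{e:tau}
|\widehat\sigma_f(i)-\widehat\tau(i)|\le C(1+|i|)d^{-K}\qquad(i\in\Z).
\end{equation}
For $n'\geq1$ we have $\langle U^{n'}\one_{A_K},\one_{A_K}\rangle=\kappa_K^{-1}\sum_{L\ge1}\mathbb P(t_L=n')$. So for $|i|\le h_K$,
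\[
\langle U^{n+i}\varphi,\varphi\rangle=\sum_{L\ge1}\frac1{\kappa_K}\sum_{j,j'}F_j\overline{F_{j'}}\,\mathbb P(t_L=n+i+j-j')=\sum_{L\ge1}\int e((n+i)\theta)\overline{\phi_L}\,d\tau .
\]
The term of index $L$ vanishes unless $|t_L-n|<2h_K$ with positive probability. In that case $L\le2n$, and $L\in\cL_n$ by Lemma~\ref{l:ret}. Using \eqref{e:approx} again,
\[
\Big|\widehat\sigma_f(n+i)-\sum_{L\in\cL_n}\int e((n+i)\theta)\overline{\phi_L}\,d\tau\Big|\le C(1+|i|)d^{-K}.
\]
This inequality also holds for $|i|>h_K\ge d^K$, because its left side is bounded. Multiply by $\psi_i$ and sum over $i$. Since $\#\cL_n\le7$, we obtain the bound $7\int\Gamma\,d\tau+Cd^{-K}\|\psi\|_*$. Finally \eqref{e:tau} allows us to replace $\tau$ by $\sigma_f$.
\end{proof}

\section{Exceptional sets}\label{s:exc}

In this section we assume (B).

\begin{lemma}\label{l:frost}
There is $s>0$ such that $\eta(\Lambda\in I)\le C|I|^s$ for every interval $I$.
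\end{lemma}

\begin{proof}
Choose $b$ with $dS/(d^b-1)\le\frac12$, and condition on the $\alpha_j$ with $j\notin b\N$. Suppose that two values of the sequence $(|\alpha_{bi}|)_{i\ge0}$ first differ at index $i$. Then the corresponding values of $\Lambda$ differ by at least $\frac12d^{-bi-1}$. So if $|I|<\frac12d^{-bi-1}$, the event $\Lambda\in I$ determines $|\alpha_0|,|\alpha_b|,\dots,|\alpha_{bi}|$. Its conditional probability is at most $q^{i+1}$, where $q<1$ is the largest atom of $|\alpha_0|$.
\end{proof}

Grouping does not change $s$. A group containing every pattern in the support of $\rho$ is primitive. Whenever (B) is in force we can therefore assume that
\begin{equation}\label{e:red}
d^{s/4}\ge2,\qquad\eta(\alpha_0\text{ is not primitive})\le s/16 .
\end{equation}

\begin{definition}[Exceptional set]
Let $W_n$ be the set of $\alpha$ for which some $L\in\cL_n$ has fewer than $sm'/8$ active positions $j$ with $\alpha_{K+j}$ primitive.
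\end{definition}

\begin{proposition}\label{p:exc}
We have $\eta(W_n)\le Cn^{-\gamma}$ for some $\gamma>0$. If $\alpha\notin W_n$ and $L\in\cL_n$, then
\[
|\phi_L(\theta)|\le\exp(-cm\sin^2\pi\theta).
\]
\end{proposition}

\begin{proof}
The second statement follows from Lemma~\ref{l:contr} and \eqref{e:omega}.

Each $L\in\cL_n$ is smaller than $d^{m'+2}$, so its active positions lie in $[2,m'+3]$. It is determined by $L_0$, by its active positions, and by the digits $L_{j-1}$ for active $j$. Hence
\begin{equation}\label{e:count}
\#\{L<d^{m'+2}:L\text{ has at most $r$ active positions}\}\le2^{m'+2}d^{r+1}.
\end{equation}
For $r=sm'/4$ this is at most $Cd^{sm'/2}$, by \eqref{e:red}. For a given $L$, the condition $L\in\cL_n$ confines $\Lambda$ to an interval of length $Cd^{-m'}$. By Lemma~\ref{l:frost}, the probability that $\cL_n$ meets the set in \eqref{e:count} is at most $Cd^{-sm'/2}$. By \eqref{e:red} and Hoeffding's inequality, the probability that more than $sm'/8$ of the patterns $\alpha_{K+2},\dots,\alpha_{K+m'+3}$ are not primitive is at most $Ce^{-cm'}$. The set $W_n$ is contained in the union of these two events.
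\end{proof}

\section{Estimates for the spectral measures}\label{s:spec}

We use the usual Riesz product factorization of rank one maps (see \cite{Bou}). With
\[
p_j(\theta)=\sum_{a=0}^{d-1}e(\theta H_j(a)),\qquad Q_{k,M}=\prod_{k\le j<M}p_j,
\]
we have $\one_{A_k}=Q_{k,M}(U)\one_{A_M}$. The first two subsections hold for every $\alpha$.

\subsection{Mass near the origin}

\begin{lemma}\label{l:zero}
For $0<r\le\frac12$ we have $\sigma_f([-r,r])\le C\|f\|_{BV}^2\,r^2$.
\end{lemma}

\begin{proof}
Since $h_{J+1}\le Ch_J$, it suffices to treat $I=[-\frac1{2h},\frac1{2h}]$ with $h=h_J$. Assume $\|f\|_{BV}\le1$. On $I$ we have $|D_h|\ge2h/\pi$, so every bounded $\varphi$ satisfies
\[
\sigma_\varphi(I)\le Ch^{-2}\|D_h(U)\varphi\|_\infty^2 .
\]
An orbit segment of length $h$ meets each level of tower $J$ at most once, and has at most $S$ points outside this tower. Let $Z$ be the complement of the tower. We get $\|D_h(U)(f-E_Jf)\|_\infty\le1+S$ and $\|D_h(U)\one_Z\|_\infty\le S$. Therefore
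\[
\sigma_{f-E_Jf}(I)+\sigma_{\one_Z}(I)\le Ch^{-2}.
\]
Next, $1-\one_Z=D_h(U)\one_{A_J}$, so $\sigma_{\one_Z}=|D_h|^2\sigma_J$. Also $E_Jf=F(U)\one_{A_J}$, where $|F|\le h\le\frac\pi2|D_h|$ on $I$. Thus $\sigma_{E_Jf}(I)\le C\sigma_{\one_Z}(I)$. We conclude with $\sigma_f\le2\sigma_{f-E_Jf}+2\sigma_{E_Jf}$.
\end{proof}

\subsection{Narrow peaks}
The lower bounds come from peaks of $\sigma_0$ at distance about $m^{-1/2}$ from the origin. Let $B$ be a large constant, fixed in the proof below, and let $J$ be the least integer with $d^{2J}\ge Bm$. For $1\le r<d$ set
\[
\xi_r=rd^{-J},\qquad\theta_r=\xi_r/\Lambda,\qquad z_r=|Q_{0,J}(\theta_r)|/\kappa_J\le1 .
\]

\begin{lemma}\label{l:peak}
For large $n$:
\begin{enumerate}
\item[(a)] $\sigma_0(|\theta-\theta_r|\le n^{-2})\ge0.8\,z_r^2-Cn^{-1}$;
\item[(b)] $\sigma_0(|\theta-\theta_r|\le2n^{-1/4})\le1.1\,z_r^2+Cn^{-1/4}$;
\item[(c)] if $\alpha_{J-1}$ is not flat, then $\max_rz_r^2\ge c/m$.
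\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:H},
\begin{equation}\label{e:pj}
p_j(\theta_r)=\sum_ae(ard^{j-J})\,e(\theta_rG_j(a)).
\end{equation}

(a) For $j\ge J$ this gives $|p_j(\theta_r)|\ge d(1-Cd^{-2J})$. Take $M=6m$, and fix $B$ so large that $|Q_{0,M}(\theta_r)|/\kappa_M\ge0.9\,z_r$. The function $\varphi=\sum_{i<h_M}e(-i\theta_r)U^i\one_{A_M}$ satisfies
\[
\|\varphi\|_2\le1,\qquad\|U\varphi-e(\theta_r)\varphi\|_2\le2\kappa_M^{-1/2}\le Cn^{-3},\qquad\langle\one_{A_0},\varphi\rangle=Q_{0,M}(\theta_r)/\kappa_M .
\]
Let $\Pi$ be the spectral projection of $U$ for the arc $|\theta-\theta_r|\le n^{-2}$, which does not contain $0$. Then $\|\varphi-\Pi\varphi\|_2\le C/n$. Hence $\|\Pi\one_{A_0}\|_2\ge0.9\,z_r-C/n$, which proves (a).

(b) On the arc $I$ under consideration, $|Q_{0,J}|\le\kappa_J(z_r+Cd^Jn^{-1/4})$ and $|D_{h_J}(\theta-\theta_r)|=(1-o(1))h_J$. The levels of tower $J$ are disjoint, so $\int|D_{h_J}(\theta-\theta_r)|^2d\sigma_J\le1$. Hence $\sigma_J(I)\le(1+o(1))\kappa_J^{-2}$. Now use $\sigma_0=|Q_{0,J}|^2\sigma_J$ and $d^{2J}\le Cm$.

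(c) For $j\le J-2$, \eqref{e:pj} gives $p_j(\theta_r)=D_d(rd^{j-J})+O(d^{-J})$, and $|D_d|\ge c$ on $[0,(d-1)/d^2]$. The product of the main terms telescopes:
\[
|Q_{0,J-1}(\theta_r)|\ge(1-CJd^{-J})\frac{\sin(\pi r/d)}{\sin(\pi rd^{-J})}\ge cd^J .
\]
For the remaining factor,
\[
p_{J-1}(\theta_r)=2\pi i\,\theta_r\sum_ae(ar/d)G_{J-1}(a)+O(d^{-2J}).
\]
The increments of $G_{J-1}$ are the numbers $\alpha_{J-1}(a)-\beta_{J-1}$. If $\alpha_{J-1}$ is not flat, one of them has modulus at least $\frac12$. By Parseval's identity on $\Z/d\Z$, the last sum then has modulus at least $c$ for some $r\in[1,d-1]$. For this $r$ we get $z_r\ge cd^{-J}$.
\end{proof}

\subsection{Averaging over the fibers}
In this subsection we assume (B) and \eqref{e:red}. A \emph{product function} on $\Sigma$ is a finite product $\chi(\alpha)=\prod_j\chi_j(\alpha_j)$ with $|\chi_j|\le1$. Let $\cA$ be the space of sums $w=\sum_ia_i\chi^{(i)}$ of product functions with $\sum|a_i|<\infty$, with the norm $\|w\|_\cA=\inf\sum|a_i|$. It is a Banach algebra, conjugation is an isometry, and $\sup|w|\le\|w\|_\cA$.

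The series defining $\beta_j$ shows that $\|G_j(a)\|_\cA\le C$. Moreover
\[
1+S-\Lambda=\sum_{j\geq0}\big((d-1)S-|\alpha_j|\big)d^{-j-1}
\]
has norm at most $S$, so a geometric series gives $\|1/\Lambda\|_\cA\le1$.

Without the weight $w$, the next lemma is a case of Kaufman's theorem on nonlinear images of self-similar measures \cite{Kau}, in the form of \cite[Theorem 3.1]{MS}. We follow the same method, which is based on the Erd\H os--Kahane counting argument.

\begin{lemma}\label{l:kau}
There is $\delta>0$ such that, for all $w\in\cA$ and $t\ne0$,
\[
\Big|\int w\,e(t/\Lambda)\,d\eta\Big|\le C\|w\|_\cA|t|^{-\delta}.
\]
\end{lemma}

\begin{proof}
We may assume that $w=\chi$ is a product function and that $|t|$ is large. Let $N=\lfloor\frac13\log_d|t|\rfloor$. Write $\Lambda=\Lambda'+d^{-2N}\beta_{2N}$, where $\Lambda'=h_{2N}d^{-2N}$ depends only on the first $2N$ patterns. Then
\[
t/\Lambda=t/\Lambda'-u\beta_{2N}+O(d^{-N}),\qquad u=td^{-2N}/\Lambda'^2,\qquad|u|\le Cd^N .
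\]
Integrating first over $(\alpha_j)_{j\ge2N}$, we bound our integral by
\[
Cd^{-N}+\int\prod_{i=1}^N\Big|\sum_P\rho(P)\chi_{2N+i-1}(P)\,e(-u|P|d^{-i})\Big|\,d\eta .
\]
Choose $P,P'$ in the support of $\rho$ with $\Delta=|P'|-|P|\ne0$. Looking at these two terms, we see that the $i$-th factor is at most $1-c\|\Delta ud^{-i}-v_i\|^2$, for a number $v_i$ that depends only on $\chi$.

Call $i\in[1,N]$ \emph{far} for an integer $l$ if $\|ld^{-i}-v_i\|\ge\frac1{2d}$. Given $l$ modulo $d^{i-1}$, the index $i$ is far for all but at most one of the $d$ possible classes modulo $d^i$. So at most $2^Nd^{sN/4}\le d^{sN/2}$ classes modulo $d^N$ have fewer than $sN/4$ far indices.

Now let $l=\lfloor\Delta u\rfloor$, so that $|l|\le Cd^N$. Each value of $l$ confines $\Lambda'$, and hence $\Lambda$, to an interval of length $Cd^{-N}$. By Lemma~\ref{l:frost}, outside an event of probability $Cd^{-sN/2}$, the integer $l$ has at least $sN/4$ far indices. For a far index $i\ge3$ we have $\|\Delta ud^{-i}-v_i\|\ge\frac1{4d}$. Outside that event the product is therefore at most $Ce^{-cN}$.
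\end{proof}

Fix a smooth function $\zeta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For small $\xi_*\in\R$, define on the circle
\[
\psi_{n,\xi_*}(\theta)=\zeta\big(n^{1/4}(\Lambda\theta-\xi_*)\big).
\]

\begin{proposition}\label{p:ann}
There are $\varepsilon,\gamma>0$ such that, for large $n$, $k\le m$, $|\xi_*|\le\varepsilon/2$ and $w\in\cA$,
\[
\Big|\int w\,e(-n\xi_*/\Lambda)\Big(\int e(n\theta)(1-\psi_{n,\xi_*})\,d\sigma_k\Big)d\eta\Big|\le C\|w\|_\cA\,n^{-\gamma}.
\]
\end{proposition}

\begin{proof}
Assume $\|w\|_\cA\le1$. Let $\varepsilon\le\frac18$, to be fixed below, and write
\[
1-\psi_{n,\xi_*}(\theta)=\big(1-\zeta(\Lambda\theta/\varepsilon)\big)+\Psi(\Lambda\theta),\qquad\Psi(\xi)=\zeta(\xi/\varepsilon)-\zeta(n^{1/4}(\xi-\xi_*)).
\]
The first term vanishes for $|\theta|\le\varepsilon/(1+S)$. For $\alpha\notin W_n$, Proposition~\ref{p:basic} applies to it with the constant function $\Gamma=e^{-c\varepsilon^2m}$, by Proposition~\ref{p:exc}. Since $\|\one_{A_k}\|_{BV}\le2$ and $\eta(W_n)$ is polynomially small, its contribution is polynomially small for each fixed $\varepsilon$, uniformly in $k$.

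For large $n$, the function $\Psi$ vanishes unless $|\xi|\le2\varepsilon$ and $|\xi-\xi_*|\ge n^{-1/4}$. The function $e(n\theta)\Psi(\Lambda\theta)$ has $*$-norm $O(n^{3/2})$. The spectral measure of $\one_{A_k}$ is $\sigma_k+\kappa_k^{-2}\delta_0$. Apply \eqref{e:trunc} in tower $M=2m$, and substitute $\xi=\Lambda\theta$:
\[
\int e(n\theta)\Psi(\Lambda\theta)\,d\sigma_k=\frac{d^{-M}}{\Lambda^2}\int\Psi(\xi)\,|Q_{k,M}(\xi/\Lambda)|^2e(n\xi/\Lambda)\,d\xi-\frac{\Psi(0)}{d^{2k}\Lambda^2}+O(n^{-1/2}).
\]
Multiply by $w\,e(-n\xi_*/\Lambda)$ and integrate against $\eta$. We apply Lemma~\ref{l:kau} with $t=n(\xi-\xi_*)$ to the first term, and with $t=-n\xi_*$ to the second. In both cases $|t|\ge n^{3/4}$ unless the term is zero. The result is at most
\begin{equation}\label{e:mid}
Cn^{-3\delta/4}\Big(1+d^{-M}\int_{|\xi|\le2\varepsilon}\prod_{k\le j<M}\|p_j(\xi/\Lambda)\|_\cA^2\,d\xi\Big)+O(n^{-1/2}).
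\end{equation}

By \eqref{e:H}, $p_j(\xi/\Lambda)=\sum_ae(ad^j\xi)\,e(\xi G_j(a)/\Lambda)$. The exponential series gives $\|e(\xi G_j(a)/\Lambda)-1\|_\cA\le C\varepsilon$ for $|\xi|\le2\varepsilon$. Thus
\[
\|p_j(\xi/\Lambda)\|_\cA\le V(d^j\xi),\qquad V=|D_d|+C\varepsilon,
\]
with $C$ independent of $\varepsilon$. Parseval's identity gives $\frac1d\sum_{b<d}|D_d(\xi+b/d)|^2=d$ for every $\xi$, hence $\frac1d\sum_{b<d}V(\xi+b/d)^2\le d(1+C\varepsilon)$. Integrating the factors one after the other,
\[
\int_0^1\prod_{k\le j<M}V(d^j\xi)^2\,d\xi\le\big(d(1+C\varepsilon)\big)^{M}.
\]
Fix $\varepsilon$ so small that $(1+C\varepsilon)^{2m}\le n^{\delta/4}$. Then \eqref{e:mid} is $O(n^{-\delta/2}+n^{-1/2})$.
\end{proof}

\section{Keplerian shear for Chacon transformations}\label{s:shear}

\subsection{The criterion}
To pass from two sets to several, we use two published theorems. By Klemes and Reinhold \cite{KR}, a rank one transformation whose cutting numbers $w_j$ satisfy $\sum w_j^{-2}=\infty$ has singular maximal spectral type. By Host \cite{Host}, if a weakly mixing system has singular maximal spectral type, then every pairwise independent joining of finitely many copies of it is the product measure.

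\begin{proof}[Proof of Theorem~\ref{t:crit}]
Clearly (ii) implies (i).

\smallskip\emph{(i) implies (iii).} Suppose that $E=\{\Lambda=\Lambda_0\}$ has positive measure, and let $n_j=\lceil\Lambda_0d^j\rceil$. For $\alpha\in E$ we have $|h_j+\alpha_j(0)-n_j|\le S$. If $j\ge k$, the map $T_\alpha^{h_j+\alpha_j(0)}$ sends into $A_k$ the part of $A_k$ that lies in column $0$ of tower $j$. Hence
\[
\sum_{|i|\le S}\mu_\alpha(A_k\cap T_\alpha^{-n_j-i}A_k)\ge\frac1{d\kappa_k}.
\]
Integrate over $E$ and let $j\to\infty$. Shear for $\one_{E\times A_k}$ yields $2S+1\ge\Lambda_0d^{k-1}$, which is false for large $k$. So $\Lambda$ has no atom.

It follows that $\eta$ has no atom, so almost every $\alpha$ has two different entries that occur infinitely often. By Lemma~\ref{l:eig}, the eigenvalues of $T_\alpha$ are then roots of unity of order at most $S$. The functions $U^i\one_{A_k}$ span a dense subspace of $L^2(\mu_\alpha)$. If a set of fibers of positive measure were not weakly mixing, the measure $\int\sigma_k\,d\eta$ would therefore have an atom for some $k$. By Wiener's lemma its Fourier coefficients would not tend to $0$, contrary to (i).

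\smallskip\emph{(iii) implies (ii).} We first show, for $f=\one_{A_k}$, that
\begin{equation}\label{e:prob}
\int|\widehat\sigma_f(n)|\,d\eta\longrightarrow0 .
\end{equation}
Let $n_i\to\infty$ realize the upper limit, and fix $\varepsilon>0$. Under (H1) it suffices to treat the set of $\alpha$ for which a given $b$ works. After grouping, no pattern is then flat. Under (H2), constant sequences have measure zero, so after grouping we can assume that $q=\eta(\alpha_0\text{ is flat})\le\varepsilon$.

Pass to a subsequence along which $n_id^{-m_i}\to y\in[1,d]$, where $m_i=\lfloor\log_dn_i\rfloor$. Since $\Lambda$ has no atom, $y/\Lambda$ is almost surely irrational. In its expansion $y/\Lambda=\sum_{\nu\ge0}y_\nu d^{-\nu}$ there are then infinitely many indices $\nu_1<\nu_2<\cdots$ with $y_\nu\ne y_{\nu+1}$. They are measurable functions of $\alpha$.

Fix $R$. Uniformly for $L\in\cL_{n_i}$ we have $Ld^{K_i-m_i}\to y/\Lambda$. So for $i$ large, depending on $\alpha$, the positions $m_i-K_i+1-\nu_l$, $l\le R$, are active for all these $L$. The corresponding patterns are the $\alpha_{m_i+1-\nu_l}$. Let $F_i$ be the event that at least half of these $R$ patterns are flat. Under (H1) it is empty. Under (H2), split $\Sigma$ according to the value of $\nu_l$ and use mixing: the probability that $\alpha_{m_i+1-\nu_l}$ is flat tends to $q$. In both cases $\limsup_i\eta(F_i)\le2\varepsilon$.

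For $\alpha\notin F_i$ and $i$ large, Lemma~\ref{l:contr} and \eqref{e:omega} give
\[
|\phi_L(\theta)|\le\Gamma_R(\theta):=\exp\big(-cR\sin^2(\pi S!\,\theta)\big)\qquad(L\in\cL_{n_i}).
\]
By Proposition~\ref{p:basic} with $\psi=1$, and Fatou's lemma,
\[
\limsup_i\int|\widehat\sigma_f(n_i)|\,d\eta\le2\varepsilon+7\iint\Gamma_R\,d\sigma_f\,d\eta .
\]
Almost every $\sigma_f$ is continuous, so the last term tends to $0$ as $R\to\infty$. This proves \eqref{e:prob}.

Now take a sequence of tuples $(n_1,\dots,n_r)$ whose mutual distances tend to infinity. By \eqref{e:prob} and a diagonal extraction, there is a subsequence along which, for almost every $\alpha$,
\[
\widehat\sigma_k(n_i-n_j+t)\to0\qquad\text{for all }k\geq0,\ t\in\Z,\ i\ne j .
\]
For such an $\alpha$, the map $T_\alpha$ is mixing along each of the sequences $n_i-n_j$. The images of $\mu_\alpha$ under $x\mapsto(T_\alpha^{n_1}x,\dots,T_\alpha^{n_r}x)$ lie in the compact set of $r$-fold self-joinings, and all their limit points are pairwise independent. By the two theorems quoted above, they converge to the product measure. Dominated convergence gives the limit in (ii) along the subsequence. Since the sequence of tuples was arbitrary, (ii) follows.
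\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:chacon}]
On $\{1,2\}^\N$ the map $\Lambda$ is at most two-to-one, so its law has an atom if and only if $\eta$ has one. By Lemma~\ref{l:eig}, $T_\alpha$ is weakly mixing unless $\alpha$ is eventually constant, and this excludes only countably many $\alpha$. For $d\ge3$, (H1) holds with $b=1$. Theorem~\ref{t:crit} gives (a) and the first part of (b).

Let $d=2$. Choose $J_1<J_2<\cdots$ inductively so that
\[
n_i:=(3\cdot2^{J_i+1}+1)!\quad\text{satisfies}\quad n_i2^{-J_{i+1}}\le1/i .
\]
Let the $\alpha_{J_i}$ be independent and uniform in $\{1,2\}$, and let all other $\alpha_j$ equal $1$. This law has no atom. Tower $J_{i+1}$ consists of copies of tower $J_i+1$ separated by single spacers. Their period $h_{J_i+1}+1$ divides $n_i$ for every $\alpha$. Hence $T_\alpha^{n_i}$ maps $A_0$ into itself, apart from the top $n_i$ levels of tower $J_{i+1}$. So $\Cov_{n_i}^\alpha(\one_{A_0},\one_{A_0})\to\Lambda^{-1}-\Lambda^{-2}>0$, and shear fails.
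\end{proof}

\subsection{Speed of shear}

\begin{proof}[Proof of Theorem~\ref{t:ann}]
By Lemma~\ref{l:zero}, $\int\psi_{n,0}\,d\sigma_k\le Cn^{-1/2}$. So Proposition~\ref{p:ann} with $\xi_*=0$ gives $\gamma_0>0$ such that, for every cylinder $[u]\subset\Sigma$,
\begin{equation}\label{e:cyl}
\Big|\int_{[u]}\widehat\sigma_k(n)\,d\eta\Big|\le Cn^{-\gamma_0}\qquad(k\le m).
\end{equation}
Let $f,g$ be regular; the constants may now depend on them. Choose a point $\alpha^u$ in each cylinder $[u]$ of length $k$. On this cylinder, replace $f$ by $E_kf(\alpha^u,\cdot)$, and do the same for $g$. By \eqref{e:approx} and regularity, this changes $\Cov^\alpha_n(f,g)$ by at most $Ce^{-ck}$. The new averaged covariance is a linear combination, with bounded coefficients, of at most $C^{k+1}$ terms
\[
\int_{[u]}\widehat\sigma_k(n+i-i')\,d\eta,\qquad0\le i,i'<h_k .
\]
Take $k=\lfloor\varepsilon m\rfloor$ with $\varepsilon$ small. By \eqref{e:cyl} the total is at most $C^{k+1}n^{-\gamma_0}+Ce^{-ck}=O(n^{-\gamma})$.

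For the last assertion, consider the $d$-Chacon family with $d\ge3$, without grouping, and put $\overline\sigma=\int\sigma_0\,d\eta$. No pattern is flat. By Lemma~\ref{l:peak}(a) and (c), every $\sigma_0$ gives mass at least $c/m$ to the $n^{-2}$-neighborhood of one of the points $\theta_r(\alpha)$. The first $m$ patterns determine these points up to $O(1/n)$. Divide the circle into $2n$ equal arcs. Then at most $C2^m$ of these arcs carry together a $\overline\sigma$-mass at least $c/m$. By the Cauchy--Schwarz inequality,
\[
\frac1n\sum_{|i|<n}|\widehat{\overline\sigma}(i)|^2\ge\iint\frac{|D_n(\theta-\theta')|^2}{n^2}\,d\overline\sigma\,d\overline\sigma\ge\frac c{2^mm^2}.
\]
Since $\log_d2<1$, this is incompatible with $\widehat{\overline\sigma}(i)=O(|i|^{-\gamma})$ for any $\gamma>\frac12\log_d2$.
\end{proof}

\subsection{Sharp estimate of correlations in the fibers}

\begin{proof}[Proof of Theorem~\ref{t:que}]
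Let $\alpha\notin W_n$ and $\|f\|_{BV}\le1$. Apply Proposition~\ref{p:basic} with $\psi=1$ and $\Gamma=\exp(-cm\sin^2\pi\theta)$, as Proposition~\ref{p:exc} allows. We have $\|\Gamma\|_*\le Cm^2$. Lemma~\ref{l:zero} and an integration by parts give $\int\Gamma\,d\sigma_f\le C/m$. Hence
\begin{equation}\label{e:upper}
|\widehat\sigma_f(n)|\le C/m .
\end{equation}
Polarization and homogeneity give the bound for two functions. Together with $\eta(W_n)\le Cn^{-\gamma}$, this proves both upper bounds.

For the lower bound, take $\xi_r,\theta_r,z_r$ as in Lemma~\ref{l:peak}. Let $a_r\le b_r$ be the masses in parts (a) and (b) of that lemma. The function $\psi_{n,\xi_r}$ equals $1$ on the smaller arc and vanishes outside the larger one. So for every $\alpha$,
\[
\operatorname{Re}\int e(n(\theta-\theta_r))\psi_{n,\xi_r}\,d\sigma_0\ge a_r\cos(2\pi/n)-(b_r-a_r)\ge\tfrac13z_r^2-Cn^{-1/4}.
\]
Since $\xi_r\to0$, Proposition~\ref{p:ann} applies with $w=1$, $k=0$ and $\xi_*=\xi_r$. It yields, for some $\gamma>0$,
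\[
\int|\widehat\sigma_0(n)|\,d\eta\ge\operatorname{Re}\int e(-n\theta_r)\,\widehat\sigma_0(n)\,d\eta\ge\frac13\int z_r^2\,d\eta-Cn^{-\gamma}.
\]
The pattern $\alpha_{J-1}$ is primitive, hence not flat, with probability at least $c$. Summing over $r$ and using Lemma~\ref{l:peak}(c), we obtain $\int|\widehat\sigma_0(n)|\,d\eta\ge c/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:single}]
After grouping we may assume that $d\ge16$. By \eqref{e:count}, at most $Cd^{m'/2}$ integers $L<d^{m'+2}$ have fewer than $m'/4$ active positions. Each of them belongs to $\cL_n$ for at most $7\kappa_K$ values of $n\in[d^m,d^{m+1})$. This excludes at most $Cd^{3m/4}$ values of $n$. For the others, Lemma~\ref{l:contr} gives $|\phi_L|\le\exp(-cm\sin^2\pi\theta)$ for all $L\in\cL_n$, and \eqref{e:upper} follows as before. Summing over $n$ and polarizing proves the first inequality.

The Gram matrix of the vectors $U^n(f-\int f\,d\mu_\alpha)$, $1\le n\le N$, has operator norm at most
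\[
\sum_{|n|<N}|\widehat\sigma_f(n)|\le\frac{CN\|f\|_{BV}^2}{\log N}.
\]
This gives the second inequality.

Finally apply Lemma~\ref{l:peak}(a) and (c) with $n=N$. For a suitable $r$,
\[
\frac1N\sum_{|n|<N}|\widehat\sigma_0(n)|\ge\int\frac{|D_N(\theta-\theta_r)|^2}{N^2}\,d\sigma_0\ge\frac c{\log N}.
\]
The term $n=0$ contributes at most $1/N$, and the lower bound follows.
\end{proof}

\end{document}
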